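# Multi-particle composites at every rational density ratio in a one-dimensional quantum mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a single two-component quantum gas on a line can lock its densities at any rational ratio. The pair potentials are fixed and belong to a broad soft-core class. For each coprime pair $(p,q)$ and sufficiently large masses, the ground state obeys $pN_\uparrow=qN_\downarrow$ exactly on an open set of chemical potentials. Breaking this relation costs an energy that stays positive in the thermodynamic limit. Operators that break it, including the superconducting one for $p\ne q$, have exponentially decaying correlations, while a sound mode remains gapless. The masses may be equal, the statistics are arbitrary, and the interspecies coupling may have either sign.

---

Mixtures of cold atoms in narrow tubes allow two one-dimensional (1D) fluids to be coupled at adjustable densities. Using bosonization, Burovski, Orso and Jolicoeur [1] predicted that a rational density ratio, together with a strong mass asymmetry, gaps one of the two modes and produces a fluid of $(p+q)$-particle composites. Simulations of the asymmetric Hubbard model established the trimer phase and indicated others [2–4]. Trimer liquids were also found for dipolar molecules in coupled wires, with the warning that collapse or phase separation may pre-empt larger composites [5]. These many-body results rest on effective field theory or numerics. On the rigorous side, Grover [6], following an approach related to Ref. [7], recently proved charge and spin gaps in the strongly coupled Hubbard model by a space-time Peierls argument that tolerates gapless neutral modes. That proof uses the lattice and its bounded hopping.

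In this Letter we prove the partial gap for all $(p,q)$, in the continuum, with one interaction that does not depend on $p$ or $q$. No mass asymmetry is needed. We first derive the gap and the exponential decay from an energy inequality, and then verify that inequality microscopically. Our potentials are two-component versions of those for which Sütő [8] proved classical clustering by comparison with the overlap potential [9]. Quantum cluster liquids of one component have been studied by field theory and simulation [10–12].

Consider two species $\sigma=\uparrow,\downarrow$, each bosonic or fermionic, with masses $m_\sigma$. Set $\hbar=1$ and $m=\min m_\sigma$. In a container of length $L$ the coordinates lie in $[\frac12,L-\frac12]$, with Dirichlet walls, and

$$
H=T+\sum_{i<j}U_{\sigma_i\sigma_j}(x_i-x_j)+\sum_\sigma\left(\tfrac12g_{\sigma\sigma}-\mu_\sigma\right)N_\sigma ,\qquad T=-\sum_i\frac{\partial_i^2}{2m_i}. \tag{1}
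$$

The potentials $U_{\sigma\sigma'}=U_{\sigma'\sigma}$ are even, vanish for $|x|\ge1$, and are $C^2$ on $[0,1]$. We assume that the matrix $g=U(0)$ is positive definite, with lowest eigenvalue $g_0$. We also assume that each potential lies above its chord: for some $b>0$,

$$
r_{\sigma\sigma'}(x)\equiv U_{\sigma\sigma'}(x)-g_{\sigma\sigma'}(1-|x|)_+\ \ge\ b|x|(1-|x|)_+ . \tag{2}
$$

For example, for any $0<\lambda<1$, however small, one may take $U_{\uparrow\uparrow}=U_{\downarrow\downarrow}=(1-x^2)_+$ together with

$$
U_{\uparrow\downarrow}=\lambda(1-x^2)_+\qquad\text{or}\qquad U_{\uparrow\downarrow}=-\lambda(1-|x|)_+^2 . \tag{3}
$$

Fix coprime integers $p\ge q\ge1$. Put $n^*=(q,p)$ and $Q=pN_\uparrow-qN_\downarrow$, and let $E_0$ be the lowest energy over all particle numbers.

**Theorem.** *There are $\Delta>0$ and $m_0$, depending only on $U,p,q$, with the following property. Let $m\ge m_0$ and $|\mu-gn^*|\le g_0/4$, and let $L$ be sufficiently large. Let $\psi$ be a ground state with definite $N_\uparrow,N_\downarrow$.*

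*(a) Every state with $Q\neq0$ has energy at least $E_0+\Delta$. In particular, $\psi$ has $Q=0$.*

*(b) Let $\mathcal O(x)$ and $\mathcal O'(y)$ be products of a fixed number of creation and annihilation operators, smeared with normalized functions supported in $[x,x+1]$ and $[y,y+1]$. If $\mathcal O$ changes $Q$, then $|\langle\mathcal O^\dagger(x)\mathcal O'(y)\rangle|\le Ce^{-|x-y|}$.*

*(c) The state $\psi$ has at least $cL$ particles. There is an excited state with the same $N_\uparrow,N_\downarrow$ and energy at most $E_0+C/L$. The connected correlation function $\mathcal C$ of the mass density obeys*

$$
\iint (x-y)^2\,|\mathcal C(x,y)|\,dx\,dy\ \ge\ cL^2 . \tag{4}
$$

*The constants $c,C>0$ are independent of $L$ and $\mu$.*

Part (b) covers the single-particle and transverse spin correlations, and the superconducting correlations when $p\neq q$. Among products of annihilation operators, only those with the composition of a power of $\Psi_\uparrow^q\Psi_\downarrow^p$ escape it. Equation (4) excludes any uniform bound $|\mathcal C|\le C|x-y|^{-\alpha}$ with $\alpha>2$.

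We use two standard facts. When like particles are ordered, the statistics becomes a boundary condition: Dirichlet for fermions and Neumann for bosons [13]. Hence, at fixed particle numbers, $e^{-tH}$ has a nonnegative kernel and the lowest state is unique and positive. For the same reason, $E_0$ is a lower bound for the energy of any function of labelled coordinates, symmetric or not, that vanishes at the walls and where like fermions coincide.

Give the particles charges $e_\uparrow=p$ and $e_\downarrow=-q$. The integer-valued height

$$
h(x)=\sum_{x_i<x}e_i
$$

is the microscopic counterpart of the field $p\phi_\uparrow-q\phi_\downarrow$ of Ref. [1]. Introduce cells $I_k=[\frac k2,\frac{k+1}2)$ and windows $J_k=I_k\cup I_{k+1}$. Let $\nu_k$ be the number of particles in $J_k$, and define

$$
\eta_k=2\int_{I_k}h\,dx,\qquad \rho_k^2=\min_{\ell\in\mathbb Z}\left[(\eta_k-\ell)^2+(\eta_{k+1}-\ell)^2\right].
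$$

Both $|\partial_i\eta_k|$ and $|\partial_i\rho_k|$ are at most $2p$, and both vanish unless $x_i\in J_k$.

Our criterion for locking is that, for every finite set $S\subset\mathbb Z$,

$$
H-E_0\ \ge\ \sum_{k\in S}\left(\gamma\rho_k^2+\kappa\nu_k^2-\varepsilon\right), \tag{5}
$$

with positive constants satisfying

$$
\varepsilon\le\gamma/32,\qquad \kappa m\ge(320p)^2 . \tag{6}
$$

The error in (5) is proportional to $|S|$ and does not grow with $L$. We now show that (5) and (6) imply (a) and (b), with $\Delta=\gamma/50$.

Fix the particle numbers. Let $\tau=320/\gamma$ and $G=e^{-\tau(H-E_0)}$. For a step $X\to X'$ between configurations, call $k$ *bad* if $\rho_k(X')\ge\frac14$ or $|\eta_k(X')-\eta_k(X)|\ge\frac14$. Otherwise call it *good*.

**Lemma.** *The operator with kernel $G(X',X)\,\mathbf 1[\text{all }k\in S\text{ are bad}]$ has norm at most $\zeta^{|S|}$, where $\zeta=3e^{-10}$.*

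*Proof.* We use exponential weights in the manner of Davies [14]. For each of the $3^{|S|}$ partitions $S=S_0\cup S_+\cup S_-$, put

$$
F_t=160\Big[\frac t\tau\sum_{S_0}\rho_k+\sum_{S_+}\eta_k-\sum_{S_-}\eta_k\Big].
$$

The indicator is at most the sum over partitions of $\exp[F_\tau(X')-F_0(X)-40|S|]$. Since $G$ has a nonnegative kernel, it suffices to show that $\|e^{F_\tau}Ge^{-F_0}\|\le e^{30|S|}$.

For $\varphi_t=e^{F_t}e^{-t(H-E_0)}e^{-F_0}\varphi$, integration by parts gives

$$
\frac12\frac{d}{dt}\|\varphi_t\|^2=\Big\langle\varphi_t,\Big[\partial_tF_t+\sum_i\frac{(\partial_iF_t)^2}{2m_i}-(H-E_0)\Big]\varphi_t\Big\rangle .
$$

Each particle lies in two windows, so the middle term is at most $(320p)^2m^{-1}\sum_S\nu_k\le\kappa\sum_S\nu_k^2$. Also $(160/\tau)\rho_k\le\gamma\rho_k^2+20/\tau$. By (5), the bracket is at most $|S|(\varepsilon+20/\tau)\le30|S|/\tau$. ∎

*Proof of (a).* Let $\psi$ be the positive lowest state in the chosen sector, with energy $E$. The weights

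$$
\psi(X_R)\prod_{j=1}^R\left[e^{\tau(E-E_0)}G(X_j,X_{j-1})\right]\psi(X_0)
$$

define a stationary random sequence with marginal $\psi^2$. Call the space-time site $(k,j)$ bad if $k$ is bad for the step $X_{j-1}\to X_j$. For any set $\Gamma$ of sites in $R$ consecutive rows, the Lemma gives

$$
\mathrm{Prob}(\Gamma\text{ is bad})\le e^{R\tau(E-E_0)}\zeta^{|\Gamma|}. \tag{7}
$$

A good site has a *level*, the integer within $\frac14$ of both $\eta_k$ and $\eta_{k+1}$. Good nearest neighbours have equal levels. Horizontal neighbours share one $\eta$, and the levels of vertical neighbours differ by less than $\frac34$. To the left of the container all sites are good with level $0$. To its right they are good with level $Q$.

If $Q\ne0$, no good path joins the two sides. By planar duality, a bad path with diagonal steps allowed crosses all $R$ rows. Its first $R$ sites can be chosen in at most $(2L+4)8^R$ ways, so

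$$
1\le(2L+4)\left[8\zeta e^{\tau(E-E_0)}\right]^R .
$$

Letting $R\to\infty$ gives $E-E_0\ge\tau^{-1}\ln(1/8\zeta)>\gamma/50$. ∎

*Proof of (b).* Now $E=E_0$. We first bound the local particle number. Let $F=\sum_i\chi(x_i)$, where $\chi$ equals $1$ on a unit interval and falls to $0$ with slope $1$ on either side. Let $S$ be a fixed number of windows covering its support, and put $N_S=\sum_S\nu_k\ge F$. The identity

$$
\langle e^F\psi,(H-E_0)e^F\psi\rangle=\Big\langle e^{2F}\sum_i\frac{\chi'(x_i)^2}{2m_i}\Big\rangle
$$

and (5) give $\langle e^{2F}(\kappa N_S^2/|S|-N_S/2m-\varepsilon|S|)\rangle\le0$. The parenthesis exceeds $1$ once $N_S$ exceeds a constant. Below that constant, both it and $F$ are bounded. Therefore

$$
\langle e^{2\nu}\rangle\le C \tag{8}
$$

for the number $\nu$ of particles in any unit interval.

Let $K\ge2|x-y|-4$ be the number of cells between the supports of $\mathcal O$ and $\mathcal O'$. Let $A$ be the event that $|\eta_k|\ge\frac12$ in at least half of them. We claim that $\mathrm{Prob}(A)\le e^{-K}$.

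Call a connected component of bad sites, with diagonal steps allowed, a contour. By (7), all contours are almost surely finite. If $|\eta_k(X_0)|\ge\frac12$, the site $(k,0)$ is either bad or good with nonzero level. In the second case its good component is almost surely finite. Indeed, a component spanning $R$ rows blocks all good horizontal crossings of those rows, which has probability at most $(2L+4)(8\zeta)^R$. Thus some contour contains or surrounds $(k,0)$.

A contour of size $s$ accounts for at most $s$ values of $k$. On $A$, the contours involved therefore have total size at least $K/2$. There are at most $s(8e)^s$ connected sets of size $s$ that contain or surround a given site. Label each contour by one of its values of $k$ and apply (7) to their union:

$$
\mathrm{Prob}(A)\le\zeta^{K/4}\Big[1+\sum_{s\ge1}s(8e\sqrt\zeta)^s\Big]^K\le\left(\tfrac32\zeta^{1/4}\right)^K\le e^{-K}.
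$$

The operator $B=\mathcal O^\dagger(x)\mathcal O'(y)$ has zero expectation unless it conserves both particle numbers. If it does, it shifts all $K$ intermediate $\eta_k$ by the same nonzero integer. It therefore has no matrix element between two configurations outside $A$. With $\Pi_A$ the projector onto $A$,

$$
|\langle B\rangle|\le\|\Pi_A\psi\|\left(\|B\psi\|+\|B^\dagger(1-\Pi_A)\psi\|\right).
$$

The last two norms are bounded by moments of local particle numbers, and hence by (8). Since $\|\Pi_A\psi\|\le e^{-K/2}$, part (b) follows. ∎

*Microscopics.—* We now verify (5) and (6) for the model (1), and then prove (c). Let $1/\delta$ be a large integer, to be fixed below, and assume $m\ge m_0=\delta^{-3}$. In steps (i)–(iii), constants depend only on $U,p,q$, and not on $\delta$.

*(i) The excess energy.* Let $n(x)=(n_\uparrow,n_\downarrow)$ count the particles in $(x-\frac12,x+\frac12)$. Two particles at distance $d$ are counted together for a set of $x$ of length $(1-d)_+$. Consequently,

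$$
H+PL=T+\mathcal E,\qquad \mathcal E=\int_0^Lf(n(x))\,dx+\sum_{i<j}r_{\sigma_i\sigma_j}(x_i-x_j), \tag{9}
$$

where

$$
f(n)=\tfrac12(n-n^*)\cdot g(n-n^*)-(\mu-gn^*)\cdot(n-n^*),\qquad P=f(0).
$$

For integer $n$, the condition on $\mu$ gives $\frac14g_0|n-n^*|^2\le f(n)\le C|n-n^*|^2$. Every term of $\mathcal E$ is thus nonnegative. For an interval $J$, let $\mathcal E(J)$ consist of the integral over $J\cap[0,L]$ and the pair terms with midpoint in $J$.

For $|y-x|<\frac12$, say that $(x,y)$ is *split* if $(x-\frac12,x+\frac12)$ contains particles on both sides of $y$. Put

$$
D(x,y)=|n(x)-n^*|^2+\mathbf 1[(x,y)\text{ is split}] .
$$

Two particles at distance $d<1$ produce split points of total area $d(1-d)$, which is at most $r/b$ by (2). Hence, with $J'$ denoting $J$ enlarged by $\frac12$ on each side,

$$
\int_{J\cap[0,L]}dx\int_{|y-x|<1/2}dy\,D(x,y)\le C\,\mathcal E(J'). \tag{10}
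$$

Let $n^<(x,y)$ be the part of $n(x)$ to the left of $y$. If $D=0$, then $n^<$ is $0$ or $n^*$. Otherwise $D\ge1$ and $|n^<|^2\le CD$. It follows that

$$
(pn^<_\uparrow-qn^<_\downarrow)^2\le CD,\qquad f(n^<)\le CD\quad\text{if }n^<\neq0 . \tag{11}
$$

Let $\bar h$ be the mean of $h$ on $J_k$ and $\ell$ the integer nearest to it. Since $h$ is integer valued, $|h-\ell|\le2|h-\bar h|$. Thus

$$
\rho_k^2\le8\int_{J_k}(h-\bar h)^2=8\iint_{y'<y\text{ in }J_k}[h(y)-h(y')]^2\,dy'dy .
$$

The difference $h(y)-h(y')$ is the charge of $n^<(y'+\frac12,y)$, and it vanishes if $y'+\frac12\notin[0,L]$. Let $\tilde J_k$ be $J_k$ enlarged by $1$ on each side. Equations (10) and (11), and the bound $\nu_k\le\int_{\tilde J_k}(n_\uparrow+n_\downarrow)\,dx$, give

$$
\rho_k^2\le C\,\mathcal E(\tilde J_k),\qquad \nu_k^2\le C\,[1+\mathcal E(\tilde J_k)] . \tag{12}
$$

*(ii) Admissible lengths.* Define $s(L)=E_0(L)+PL\ge0$, with the container empty for $L\le1$. This function is continuous. Particles in adjacent containers do not interact, so

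$$
s(L_1+L_2)\le s(L_1)+s(L_2).
$$

Place one composite, of composition $n^*$, in a container of length $1+\delta$. Its kinetic energy is $O(1/m\delta^2)=O(\delta)$, and $\mathcal E=O(\delta)$. Hence $s(1+\delta)\le C_0\delta$. The function $\tilde s(\ell)=s(\ell)-C_0\delta\ell$ then obeys $\tilde s(\ell+1+\delta)\le\tilde s(\ell)$.

Call $L$ *admissible* if

$$
\tilde s(L)\le\tilde s(\ell)+\delta\qquad\text{for all }0\le\ell\le L. \tag{13}
$$

For any $L$, the largest minimizer $L_*$ of $\tilde s$ on $[0,L]$ is admissible, and $L-L_*<1+\delta$. Taking $\ell=0$ in (13) shows that a ground state at an admissible length has

$$
\langle T\rangle+\langle\mathcal E\rangle=s(L)\le C_0\delta L+\delta . \tag{14}
$$

*(iii) Cutting out a region.* Let $L$ be admissible and large. Divide $[0,L]$ into equal blocks of length between $\Lambda$ and $2\Lambda$, with $\Lambda\ge30$. Let $S$ be a nonempty set of blocks, $S^+$ its union with the neighbouring blocks, and $\mathcal E_S$ the excess energy in $S$.

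Choose $u$ uniformly in $[5,\Lambda/3]$. Cut the neighbouring blocks at distance $u$ from $S$, and discard the particles closer to $S$ than the cuts. Each remaining piece will be placed in a container of its own.

Consider first a sharp cut at $c$, at the right end of a piece; left ends are treated by reflection. Put the wall at $z$, the larger of $c-1$ and the position of the last particle before $c$. The new container ends at $z+\frac12$.

Up to $x=c-\frac12$, this cut leaves $n(x)$ unchanged. For $c-\frac12<x<z+\frac12$, the new count is $n^<(x,c)$. It is nonzero, because it includes the particle at $z$. By (11), the excess energies (9) of the pieces in their own containers satisfy

$$
\sum_{\rm pieces}\mathcal E_{\rm piece}\le\mathcal E-\mathcal E_S+C\sum_{\text{cuts }c}\int_{|x-c|<1/2}D(x,c)\,dx . \tag{15}
$$

By (10), the last term averages over $u$ to at most $(C_1/\Lambda)\mathcal E_{S^+}$, with $C_1$ independent of $\Lambda$. We fix $\Lambda\ge\max(30,4C_1)$.

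To apply this to wave functions, we smooth the cut. Place nodes at $c-1,c-1+\delta,\dots,c$. Between consecutive nodes, the functions $\chi_a$ attached to them are the cosine and sine of an angle that grows linearly from $0$ to $\pi/2$. The functions of the two outermost nodes continue as $1$ away from the grid and merge with those of the adjacent grids. Then $\sum_a\chi_a^2=1$.

For a normalized state $\varphi$, give each particle a label $a_i$ and put $\varphi_{\bf a}=\varphi\prod_i\chi_{a_i}(x_i)$. The IMS localization formula [15] reads

$$
\sum_{\bf a}\langle\varphi_{\bf a},T\varphi_{\bf a}\rangle=\langle T\rangle_\varphi+\Big\langle\sum_{x_i\text{ in a grid}}\frac{\pi^2}{8m_i\delta^2}\Big\rangle_\varphi . \tag{16}
$$

For each ${\bf a}$, keep the particles labelled by an interior node or by the stretch inside a piece. Put the wall a distance $\delta$ beyond the outermost kept label, or at $c-1+\delta$ if no interior node is used. The function $\varphi_{\bf a}$ vanishes at these walls. Freezing the coordinates outside a piece shows that its kinetic energy plus $\mathcal E_{\rm piece}$ is at least $s(L_{\rm piece})$ as a quadratic form on $\varphi_{\bf a}$.

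Smoothing introduces three errors.

1. The last term of (16) is at most $C\delta$ per particle in a grid.
2. If $(c-\delta,c)$ is empty, the kept particles are those of the sharp cut and the wall moves by at most $2\delta$. This costs at most $2P\delta$.
3. If $(c-\delta,c)$ contains $k\ge1$ particles, $\mathcal E_{\rm piece}$ changes by at most $CkN_c$, where $N_c$ counts the particles within distance $2$ of $c$. A given particle lies in this interval with probability $O(\delta)$ over $u$.

By the second bound in (12), these errors average to at most $C\delta(|S|+\mathcal E_{S^+})$.

The total length $L'$ of the new containers obeys $0\le L-L'\le6\Lambda|S|$. Subadditivity and (13) give

$$
\sum_{\rm pieces}s(L_{\rm piece})\ge s(L')\ge s(L)-C\delta|S| .
$$

Drop the kinetic energy of the discarded particles, sum over ${\bf a}$, and average over $u$. Since $H-E_0=T+\mathcal E-s(L)$, for small $\delta$ we obtain

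$$
\mathcal E_S\le H-E_0+\tfrac12\mathcal E_{S^+}+C\delta|S| .
$$

Apply this successively to $S,S^+,S^{++},\dots$. The $j$th set has at most $(2j+1)|S|$ blocks, and $\mathcal E$ is bounded at fixed particle numbers. The resulting series converges and gives

$$
\mathcal E_S\le2(H-E_0)+C\delta|S| . \tag{17}
$$

Each $\tilde J_k$ meets at most two blocks, and each point lies in at most seven of the $\tilde J_k$. For any finite set $S$ of windows, (17) therefore yields

$$
H-E_0\ge\tfrac1{14}\sum_{k\in S}\mathcal E(\tilde J_k)-C\delta|S| .
$$

With (12) and small $\delta$, this is (5) with $\kappa=\delta$, $\varepsilon=C\delta$, and $\gamma>0$ independent of $\delta$. Since $\kappa m\ge\delta^{-2}$, condition (6) holds once $\delta$ is small enough. We fix such a $\delta$. Parts (a) and (b), and the bound (8), now hold at all large admissible lengths.

*(iv) All large lengths are admissible.* From here on, constants may depend on the masses. Let $\psi$ be a ground state at a large admissible $L$. Let $w$ be smooth, with $|w'|\le4/L$ and $|w''|\le16/L^2$. Let $\psi_t$ be the normalized image of $\psi$ under $x_i\mapsto x_i+tw(x_i)$. We claim that, for $|t|\le2$,

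$$
\langle H\rangle_{\psi_t}+\langle H\rangle_{\psi_{-t}}-2E_0\le Ct^2/L . \tag{18}
$$

The kinetic energy of $\psi_t$ is

$$
\sum_i\frac1{2m_i}\int\frac1{(1+tw'(x_i))^2}\left|\partial_i\psi-\frac{tw''(x_i)\,\psi}{2(1+tw'(x_i))}\right|^2 .
$$

Its second derivative in $t$ is $O(1/L)$, by (8) and (14).

A pair separation $d$ becomes $d\pm\xi$, with $|\xi|\le4|td|/L$. Only pairs with $|d|<2$ matter, and their signs do not change. With $\theta=8|t|/L$, the second difference of $U$ for such a pair is at most

$$
C\theta^2+C\theta\,\mathbf 1\big[\,||d|-1|\le\theta\,\big].
$$

The second term comes from the kink at $|d|=1$. By (8), the expected number of pairs with $|d|<2$ is $O(L)$.

To count those near the kink, use $\sup|\psi|^2\le\int(|\psi|^2+2|\psi\,\partial_i\psi|)\,dx_i$ on a unit interval in $x_i$. Their expected number is at most

$$
2\theta\Big[\sum_i\langle k_i+k_i^2\rangle+\|\nabla\psi\|^2\Big]\le C\theta L ,
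$$

where $k_i$ counts the particles within distance $2$ of $x_i$. The potential energy thus contributes $O(\theta^2L)$, which proves (18).

Now take any large $L$ and put $t=L-L_*$. Apply (18) at $L_*$ to the dilation $w=(x-\frac12)/(L_*-1)$. This gives

$$
\tilde s(L)\le2\tilde s(L_*)-\tilde s(L_*-t)+C/L\le\tilde s(L_*)+C/L .
$$

Hence $L$ is admissible as soon as $C/L\le\delta$.

*(v) The sound mode.* We use a moment argument of the kind in Ref. [16]. Take $w=\sin[\pi(x-\frac12)/(L-1)]$, which vanishes at both walls. Let $F=\sum_im_iW(x_i)$ with $W'=w$. Let $M_j$ be the $j$th moment of $H-E_0$ in the vector $(F-\langle F\rangle)\psi$.

By (14), the middle half of the container holds on average at least $(p+q)(L/2-1)-C\delta L$ particles. The constant here depends only on $U,p,q$, so this is at least $cL$ for our small $\delta$. Thus

$$
M_1=\tfrac12\Big\langle\sum_im_iw(x_i)^2\Big\rangle\ge cL .
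$$

A direct calculation gives

$$
(H-E_0)F\psi=-\sum_i\left[w(x_i)\partial_i+\tfrac12w'(x_i)\right]\psi=\frac{d\psi_t}{dt}\Big|_{t=0}.
$$

Lower semicontinuity of the energy and (18) then imply

$$
M_3\le\liminf_{t\to0}t^{-2}\left(\langle H\rangle_{\psi_t}-E_0\right)\le C/L .
$$

The lowest excitation energy at the same particle numbers is at most $(M_3/M_1)^{1/2}\le C/L$. Hölder's inequality gives $M_0\ge M_1^{3/2}M_3^{-1/2}\ge cL^2$. Since the total mass is fixed,

$$
M_0=-\tfrac12\iint[W(x)-W(y)]^2\,\mathcal C(x,y)\,dx\,dy .
$$

Together with $|W'|\le1$, this proves (4) and completes the proof of the Theorem. ∎

*Conclusions and outlook.—* A single continuum interaction supports a partially gapped phase at every rational density ratio, with a gap uniform in the system size and a gapless sound mode. This turns the gap and the loss of superconducting correlations predicted in Ref. [1] into a theorem for all $(p,q)$. It also shows that neither mass asymmetry nor interspecies attraction is necessary. With equal masses, the examples (3) are symmetric between the species apart from the chemical potentials.

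The result is a strong-coupling one. Making the masses large is equivalent to scaling up all potentials and chemical potentials together. The threshold $m_0$ depends on $p$, $q$ and the interspecies coupling, and we have not optimized it. By (14), the densities in the $(p,q)$ phase lie within $O(\delta)$ of $(q,p)$ per interaction range.

Steps (i)–(iii) need only bounded potentials that are Lipschitz at the origin. Parts (a) and (b) therefore also hold for repulsive step potentials with positive definite $g$, along the admissible lengths.

We have not derived the Luttinger exponents or a power-law lower bound on the composite correlator itself. Nor does the Theorem cover contact interactions or the asymmetric Hubbard model. For other continuum mixtures, the criterion (5)–(6) reduces the gap and the exponential decay to a local energy estimate.

---

[1] E. Burovski, G. Orso, and Th. Jolicoeur, Phys. Rev. Lett. **103**, 215301 (2009).

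[2] G. Orso, E. Burovski, and Th. Jolicoeur, arXiv:0907.1533.

[3] G. Roux, E. Burovski, and Th. Jolicoeur, arXiv:1103.2941.

[4] M. Dalmonte *et al.*, arXiv:1203.5999.

[5] M. Dalmonte, P. Zoller, and G. Pupillo, arXiv:1103.4087.

[6] T. Grover, arXiv:2612.19847.

[7] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[8] A. Sütő, arXiv:1009.0431.

[9] S. Torquato and F. H. Stillinger, arXiv:0710.5315.

[10] M. Mattioli, M. Dalmonte, W. Lechner, and G. Pupillo, arXiv:1304.3012.

[11] S. Rossotti *et al.*, arXiv:1707.08850.

[12] S. Yu and L. Sanchez-Palencia, arXiv:2607.13623.

[13] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[14] E. B. Davies, *Heat Kernels and Spectral Theory* (Cambridge University Press, 1989).

[15] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).

[16] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).
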